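\documentclass[a4paper,11pt]{amsart}

\usepackage{a4wide,amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\allowdisplaybreaks[2]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\TV}{\operatorname{TV}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Critical H{\"o}lder exponents for stochastic Volterra equations]{Critical H{\"o}lder exponents for stochastic Volterra equations with bounded kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

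\begin{document}

\begin{abstract}
The H{\"o}lder exponents of the diffusion coefficient that guarantee pathwise uniqueness are determined for one-dimensional stochastic Volterra equations whose kernel $K$ is any sum of a $W^{1,2}$-function and a power-type cusp. If $K(0)\neq0$, the Yamada--Watanabe theorem holds in full, although solutions need not be semimartingales. If $K(0)=0$, no exponent below one suffices, and even a uniformly positive coefficient may admit no strong solution. The only exceptions are kernels so flat that a log-log integral diverges, and for these every exponent suffices. In particular, the critical exponent of the kernel $t^{H-1/2}$ jumps from $1/2$ to $1$ as soon as $H>1/2$. Moreover, we treat non-convolution kernels, and we construct a kernel with $K(0)=1$, H{\"o}lder continuous of every order below one, for which again no exponent below one suffices.
\end{abstract}

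\maketitle

\section{Introduction}

Stochastic Volterra equations (SVEs), which go back to Berger and Mizel~\cite{BM}, describe random dynamics with memory. In dimension one they read
\begin{equation}\label{eq:SVE}
  X_t=x_0(t)+\int_0^tK_\mu(s,t)\mu(s,X_s)\dd s+\int_0^tK_\sigma(s,t)\sigma(s,X_s)\dd B_s,\quad t\in[0,T],
\end{equation}
with a Brownian motion $B$. For constant kernels and Lipschitz continuous $\mu$, Yamada and Watanabe~\cite{YW} proved pathwise uniqueness and strong existence whenever $\sigma$ is $1/2$-H{\"o}lder continuous. The examples of Girsanov~\cite{Gir} and Barlow~\cite{Bar} show that this exponent is optimal. The present work asks for which kernels the Yamada--Watanabe theorem survives, and which exponent replaces $1/2$ when it does not.

For the singular kernels $(t-s)^{H-1/2}$, $H\in(0,1/2)$, the critical exponent is now known to be $1/(2H+1)$. Uniqueness above it is due to Mytnik and Salisbury~\cite{MS}, see also~\cite{PS25}. Non-uniqueness below it was recently proved by Huber~\cite{Hub2} and by Xiong and Zheng~\cite{XZ}, following the square-root case in \cite{Hub1,Neu}.

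For bounded kernels, the available results are mainly sufficient conditions. Smooth kernels were treated in \cite{MS}, and continuously differentiable convolution kernels with a resolvent of the first kind in \cite{AE}; see \cite{AS} for equations with jumps. Our starting point is the theorem of Pr{\"o}mel and Scheffels~\cite{PS23}. It covers non-convolution kernels under bounds on $\partial_1K_\sigma$, $\partial_2K_\sigma$ and $\partial_{21}K_\sigma$, provided that $K_\sigma(t,t)$ stays away from zero. All these proofs apply It{\^o}'s formula to a semimartingale. The condition on the diagonal is discussed in \cite[Remark~2.5]{PS23}, but its necessity is not decided there. It excludes all fractional kernels with $H>1/2$. In this range the only counterexample above the exponent $1/2$ that we know of is due to Gomez, Lee, Mueller, Neuman and Salins~\cite{GLMNS}. For $H=3/2$ they used a time change to show that $\ddot X=|X|^\gamma\dot B$ has a non-zero solution starting from rest for every $\gamma\in(0,1)$.

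Our main result, Theorem~\ref{thm:main}, determines the admissible H{\"o}lder exponents for every convolution kernel in a class that contains all $W^{1,2}$-kernels and all bounded fractional kernels. The critical exponent takes only the values $0$, $1/2$ and $1$, and an explicit test decides between them. Three results lead to this classification and delimit it.

The first is a Yamada--Watanabe theorem for kernels that do not vanish on the diagonal (Theorem~\ref{thm:YW}). It requires no regularity of $K_\sigma(s,t)$ in $s$ and only one square-integrable derivative in $t$. It also allows for cusps such as $1\pm(t-s)^\beta$ with arbitrarily small $\beta>0$, for which solutions are not semimartingales. No sign or monotonicity condition is imposed. The proof rests on an approximate It{\^o} formula whose error does not depend on the second derivative of the test function. We obtain it by comparing forward and backward discrete local times, regularized in the spirit of Russo and Vallois~\cite{RV}.

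The second concerns kernels that vanish on the diagonal (Theorems~\ref{thm:nostrong} and~\ref{thm:autonomous}). The formula $1/(2H+1)$ suggests that smoother kernels need less regularity of $\sigma$. The opposite is true: for every $H>1/2$ there is a coefficient $1\le\sigma\le2$, H{\"o}lder continuous of every order below one, for which no strong solution exists. A single zero of a polynomial kernel on the diagonal can have the same effect. The phenomenon also occurs for time-independent coefficients, for instance for the scalar Langevin equation. As in Tsirelson's example~\cite{Tsi}, the information missing from $B$ is a phase that is passed on along a sequence of times accumulating at zero. Here it is carried by the memory of the kernel.

The third shows that the derivative in $t$ cannot be traded for H{\"o}lder continuity. The critical exponent is $1/2$ for every Lipschitz continuous convolution kernel with $K(0)=1$. It is $1$ for some kernel with $K(0)=1$ that is H{\"o}lder continuous of every order below one (Theorem~\ref{thm:rough}).

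\medskip
\noindent\textbf{Organization of the paper:} The assumptions and results are stated in Section~\ref{sec:main}. Section~\ref{sec:prop} contains a stability lemma and the approximate It{\^o} formula. Well-posedness is proved in Section~\ref{sec:unique}. Equations without strong solutions are constructed in Section~\ref{sec:nostrong}, and the H{\"o}lder continuous kernel in Section~\ref{sec:rough}.

\section{Main result and assumptions}\label{sec:main}

Fix $T\in(0,\infty)$ and write $\Delta_T:=\{(s,t):0\le s\le t\le T\}$. Filtrations satisfy the usual conditions. The letter $C$ denotes constants that may vary, and $\TV(f;I)$ is the total variation of $f$ on $I$. All conditions below that involve an exponent $\beta>0$ become weaker as $\beta$ decreases, so we use a single $\beta\in(0,\frac12]$ for all of them. The following assumption is in force throughout.

\begin{assumption}\label{ass:standing}
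The function $x_0$ is continuous. The coefficients $\mu,\sigma\colon[0,T]\times\R\to\R$ are measurable, continuous in $x$, and satisfy $|\mu(t,x)|+|\sigma(t,x)|\le C(1+|x|)$. The kernels $K\in\{K_\mu,K_\sigma\}$ are bounded and measurable, with
\[
  \int_0^t|K(s,t')-K(s,t)|^2\dd s\le C(t'-t)^{2\beta},\quad(t,t')\in\Delta_T.
\]
\end{assumption}

A \textit{solution} is a continuous adapted process satisfying \eqref{eq:SVE} on some filtered probability space with a Brownian motion $B$. It is \textit{strong} if it is adapted to the augmented filtration of $B$. \textit{Pathwise uniqueness} means that any two solutions on the same filtered space with the same $B$ are indistinguishable.

Let $\mathcal C$ be the set of all $\kappa\in C([0,T])\cap C^2((0,T])$ such that, for some $C$ and $\beta>0$,
\[
  |\kappa'(t)|+t|\kappa''(t)|\le Ct^{\beta-1},\quad t\in(0,T],
\]
and let $\mathcal K:=\mathcal C+W^{1,2}(0,T)$. This class contains all Lipschitz functions, the kernels $t^{H-1/2}e^{-\lambda t}$ with $H\geq\frac12$, and their linear combinations. For a H{\"o}lder continuous $K\colon[0,T]\to\R$ we set
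\[
  K^*(t):=\max_{s\le t}|K(s)|,\qquad\mathcal L(K):=\int_0^T\log^+\log^+\frac1{K^*(t)}\dd t\in[0,\infty].
\]
We denote by $\Gamma(K)$ the set of all $\gamma\in(0,1]$ with the following property: for $K_\mu(s,t)=K_\sigma(s,t)=K(t-s)$ and any $x_0$, pathwise uniqueness holds for \eqref{eq:SVE} whenever $\mu$ is Lipschitz and $\sigma$ is $\gamma$-H{\"o}lder continuous in $x$, uniformly in $t$.

\begin{theorem}\label{thm:main}
For every $K\in\mathcal K$,
\[
  \Gamma(K)=\begin{cases}
  [\frac12,1],&\text{if }K(0)\neq0,\\
  \{1\},&\text{if }K(0)=0\text{ and }\mathcal L(K)<\infty,\\
  (0,1],&\text{if }K(0)=0\text{ and }\mathcal L(K)=\infty.
  \end{cases}
\]
For $\gamma\in\Gamma(K)$, all the corresponding equations have a strong solution. In the second case there is $\sigma\colon[0,T]\times\R\to[1,2]$, H{\"o}lder continuous of every order below one, such that \eqref{eq:SVE} with $x_0=0$ and $\mu=0$ has no strong solution.
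\end{theorem}

\begin{proof}
The first case follows from Theorem~\ref{thm:YW}, Remark~\ref{rem:kernels} and Proposition~\ref{prop:Girsanov}. The second follows from Theorem~\ref{thm:nostrong} and Lemma~\ref{lem:loglog}, since $1\in\Gamma(K)$ by Gr{\"o}nwall's lemma. The third is Proposition~\ref{prop:flat}. Strong existence is a consequence of Lemma~\ref{lem:stability}.
\end{proof}

The third case is extreme: $\mathcal L(K)$ is still finite for $K(t)=\exp(-\exp(t^{-a}))$ with $0<a<1$. The first two cases do not depend on the convolution structure, as we now make precise.

\begin{assumption}\label{ass:kernels}
The kernels satisfy:
\begin{enumerate}
\item[(i)] $\sup_s\TV(K_\mu(s,\cdot);[s,T])<\infty$.
\item[(ii)] There are $\kappa\in\mathcal C$ with $\kappa(0)=1$, measurable functions $c$ and $\psi$, and a positive function $w\in L^1(0,T)$ such that
\[
  K_\sigma(s,t)=c(s)\kappa(t-s)+\int_s^t\psi(s,u)\dd u,\qquad\inf_s|c(s)|>0,\qquad\sup_s\int_s^T\frac{\psi(s,u)^2}{w(u)}\dd u<\infty.
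\]
\end{enumerate}
\end{assumption}

\begin{assumption}\label{ass:coefficients}
For every $n\in\N$ there are $L_n>0$ and a non-decreasing function $\rho_n\colon[0,\infty)\to[0,\infty)$, vanishing exactly at $0$, with $\int_0^1\rho_n(x)^{-2}\dd x=\infty$ and
\[
  |\mu(t,x)-\mu(t,y)|\le L_n|x-y|,\qquad|\sigma(t,x)-\sigma(t,y)|\le\rho_n(|x-y|)
\]
for $t\in[0,T]$ and $|x|,|y|\le n$.
\end{assumption}

\begin{theorem}\label{thm:YW}
Under Assumptions~\ref{ass:kernels} and~\ref{ass:coefficients}, pathwise uniqueness holds for \eqref{eq:SVE}, and a strong solution exists.
\end{theorem}

\begin{remark}\label{rem:kernels}
Every $K\in\mathcal K$ with $K(0)\neq0$ satisfies Assumption~\ref{ass:kernels}: write $K=K(0)\kappa+f$ with $f\in W^{1,2}$ and $f(0)=0$, and take $\psi(s,u)=f'(u-s)$ and $w=1$. The kernels of \cite[Assumption~2.1]{PS23} satisfy it too, with $\kappa=1$, $\psi=\partial_2K_\sigma$ and
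\[
  w(u)=1+|\partial_2K_\sigma(u,u)|+\int_0^u|\partial_{21}K_\sigma(s,u)|\dd s\ \geq\ \sup_{s\le u}|\psi(s,u)|.
\]
For $K(t)=1\pm t^\beta$ with $\beta\le\frac12$, already the solution with $\sigma=1$ fails to be a semimartingale in the Brownian filtration, cf.~\cite{Bas}.
\end{remark}

The next assumption says that, along a sequence of times, the kernel is much smaller on the diagonal than slightly off it.

\begin{assumption}\label{ass:degenerate}
The kernel $K_\sigma$ is $\beta$-H{\"o}lder continuous on $\Delta_T$, and $\TV(K_\sigma(\cdot,t);[u,v])\le C(v-u)^\beta$ for $u\le v\le t$. There are $t_k\downarrow0$ and a non-increasing sequence $(\epsilon_k)$ in $(0,1)$ such that $\log\epsilon_{k+1}/\log\epsilon_k\to1$ and, for all large $k$,
\[
  \epsilon_k\le k^{-10},\qquad|K_\sigma(t_k,t_{k-1})|\geq\epsilon_k,\qquad|K_\sigma(t_k,t_k)|\le\epsilon_k^5.
\]
\end{assumption}

With $t_k=2^{-k}$, this holds for $(t-s)^{H-1/2}$ if $H>\frac12$. It also holds for $s^5+t-s$, which vanishes on $\Delta_T$ only at the origin.

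\begin{theorem}\label{thm:nostrong}
Suppose Assumption~\ref{ass:degenerate}, let $\mu=0$ and let $x_0$ be given. There is $\sigma\colon[0,T]\times\R\to[1,2]$, uniformly Lipschitz continuous in $t$ and uniformly $\gamma$-H{\"o}lder continuous in $x$ for every $\gamma<1$, such that \eqref{eq:SVE} has no strong solution and pathwise uniqueness fails.
\end{theorem}

\begin{theorem}\label{thm:autonomous}
Let $K(t)=t^{H-1/2}$. In each of the following cases there is a function $\sigma\colon\R\to\R$, smooth on $\R\setminus\{0\}$ and $\gamma$-H{\"o}lder continuous for every $\gamma<1$, for which the equation has no strong solution and pathwise uniqueness fails:
\begin{enumerate}
\item[(i)] $H>\frac12$, $0\le\sigma\le1$, and $X_t=\int_0^tK(t-s)\dd s+\int_0^tK(t-s)\sigma(X_s)\dd B_s$;
\item[(ii)] $H>1$, $1\le\sigma\le2$, and $X_t=t+\int_0^tK(t-s)\sigma(X_s)\dd B_s$.
\end{enumerate}
\end{theorem}

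For $H=\frac32$, case (ii) is the system $\mathrm dX=V\dd t$, $\mathrm dV=\sigma(X)\dd B$ started at $(0,1)$.

\begin{theorem}\label{thm:rough}
There are a kernel $K\colon[0,T]\to[\frac12,\frac32]$ with $K(0)=1$ and a bounded measurable $\sigma$ with $\sigma(t,0)=0$ such that the following holds. The functions $K$ and $\sigma(t,\cdot)$ are H{\"o}lder continuous of every order below one, the latter uniformly in $t$, and
\[
  X_t=\int_0^tK(t-s)\sigma(s,X_s)\dd B_s
\]
has a non-zero solution. In particular, $\Gamma(K)=\{1\}$.
\end{theorem}

\begin{remark}
The negative results concern classes of coefficients, as the Yamada--Watanabe theorem does. They say nothing about a particular coefficient such as $|x|^\gamma$. For $\frac12<H\le1$, we leave open whether there are counterexamples that are both time-independent and uniformly positive.
\end{remark}

\section{Properties of solutions}\label{sec:prop}

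We shall often use that a continuous local martingale $M$ with $M_0=0$ satisfies
\begin{equation}\label{eq:Doob}
  \P\Big(\sup_{t\le T}|M_t|\geq x,\ \langle M\rangle_T\le v\Big)\le\frac v{x^2},\quad x,v>0.
\end{equation}
The first lemma is a standard compactness argument, cf. \cite{GK,PSweak}.

\begin{lemma}\label{lem:stability}
Equation \eqref{eq:SVE} has a solution, and every solution satisfies $\sup_t\E[|X_t|^q]<\infty$ for all $q\geq1$. If pathwise uniqueness holds, there is a strong solution $X$, and it is stable in the following sense. Let $(x_0^n,\mu^n,\sigma^n)$ satisfy Assumption~\ref{ass:standing} with a common growth constant. Suppose that $x_0^n\to x_0$ uniformly and that $(\mu^n,\sigma^n)(t,\cdot)\to(\mu,\sigma)(t,\cdot)$ locally uniformly for each $t$. Then any corresponding solutions $X^n$ driven by $B$ converge to $X$ uniformly in probability.
\end{lemma}

\begin{proof}
Stopping, the Burkholder--Davis--Gundy (BDG) inequality and Gr{\"o}nwall's lemma give the moment bounds, uniformly in $n$. By the BDG and Minkowski inequalities, $X^n-x_0^n$ is then $\beta$-H{\"o}lder continuous in $L^q(\Omega)$ for all $q$, uniformly in $n$. Hence $(X^n)$ is tight in $C([0,T])$.

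Given two subsequences, pass to a further subsequence and to a Skorokhod representation in which $(X^n,X^{n'},B)$ converges almost surely. The third component of the limit is a Brownian motion in the filtration generated by all three. For fixed $t$, the integrands in the equations converge in $L^2(\Omega\times[0,t])$. The stochastic integrals therefore converge in probability, as one sees by replacing each integrand by its average over the preceding cell of a fine grid. So the first two components of the limit solve \eqref{eq:SVE}. Under pathwise uniqueness they coincide. Then $(X^n)$ is Cauchy in probability, and its limit is a solution.

Finally, truncation and mollification in $x$ provide approximating data with Lipschitz coefficients, for which Picard iteration yields strong solutions $X^n$. This proves both existence statements.
\end{proof}

\begin{lemma}\label{lem:resolvent}
For $\kappa\in\mathcal C$ there is $r\in C^1((0,T])$ with $r+\kappa'+r*\kappa'=0$ and
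\begin{equation}\label{eq:r}
  |r(t)|+t|r'(t)|\le Ct^{\beta-1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal Df:=(tf)'$. Differentiating $t(f*g)(t)=t^2\int_0^1f(\theta t)g((1-\theta)t)\dd\theta$ gives $\mathcal D(f*g)=\mathcal Df*g+f*\mathcal Dg$. For $f=-\kappa'$ we have $|f|+|\mathcal Df|\le Ct^{\beta-1}$, and thus
\[
  |f^{*n}(t)|+|\mathcal D(f^{*n})(t)|\le(n+1)C^nt^{n\beta-1}/\Gamma(n\beta).
\]
So $r:=\sum_{n\geq1}f^{*n}$ has the required properties.
\end{proof}

Let $\mathcal T$ be the set of convex functions $\phi\in C^3(\R)$ such that $|\phi'|\le1$ and $\phi''$ has compact support. The error in the following It{\^o} formula is uniform over $\mathcal T$, and it is proportional to the probability that the process moves at all.

\begin{proposition}\label{prop:Ito}
Suppose Assumption~\ref{ass:kernels} and let $L\geq0$. There is $t_0>0$ with the following property. Let $0\le s_0<s_1\le T$ with $s_1-s_0\le t_0$. Let $a,b$ be bounded progressively measurable processes vanishing on $[0,s_0)$, and suppose that $|b|\le L|D|$, where
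\[
  D_t:=\int_0^tK_\mu(s,t)b_s\dd s+\int_0^tK_\sigma(s,t)a_s\dd B_s.
\]
For $m>0$ set $\zeta:=\inf\{t:|D_t|\geq m\}\wedge s_1$, and let $p:=\P(D\not\equiv0\text{ on }[0,s_1])$. Then
\[
  \bigg|\E[\phi(D_\zeta)]-\phi(0)-\frac12\E\int_0^\zeta\phi''(D_s)c(s)^2a_s^2\dd s\bigg|\le\frac{mp}2\quad\text{for all }\phi\in\mathcal T.
\]
\end{proposition}

\begin{proof}
After shifting time and renaming, we may assume $s_0=0$ and $s_1=t_0$ with $2t_0\le T\wedge1$. In Steps 1--4, $o(1)$ denotes quantities that depend only on $t_0$, $L$ and the kernels, and that tend to zero with $t_0$. They can be chosen independently of the shift because $w$ is integrable. Note that $\E[\sup_{t\le\zeta}|D_t|]\le mp$.

\textit{Step 1: Decomposition.} Let $M_t:=\int_0^{t\wedge\zeta}c(s)a_s\dd B_s$ and
\[
  A_t:=\int_0^tK_\mu(s,t)b_s\dd s+\int_0^t\Big(\int_0^u\psi(s,u)a_s\dd B_s\Big)\dd u.
\]
The Cauchy--Schwarz inequality with weight $w$ shows that $\TV(A;[0,t_0])\in L^2(\Omega)$ and that
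\begin{equation}\label{eq:psi}
  \int_0^{t_0}\Big(\int_0^{u\wedge\zeta}\psi(s,u)^2a_s^2\dd s\Big)^{1/2}\dd u\le C\Big(\int_0^{t_0}w\dd u\Big)^{1/2}\langle M\rangle_\zeta^{1/2}.
\end{equation}
Integration by parts and the stochastic Fubini theorem \cite{Ver} give $D=M+\kappa'*M+A$ on $[0,\zeta]$. With $r$ from Lemma~\ref{lem:resolvent}, it follows that
\begin{equation}\label{eq:inverted}
  D+r*D=M+A+r*A\quad\text{on }[0,\zeta].
\end{equation}
The first term of $A$ has variation at most $C\int_0^\zeta|b_s|\dd s$ on $[0,\zeta]$. For the second term we use \eqref{eq:psi} and both directions of the BDG inequality. Together with \eqref{eq:inverted} this yields
\[
  \E[\TV(A;[0,\zeta])]\le o(1)\Big(mp+\E\Big[\sup_t|M_t|\Big]\Big)\le o(1)\big(mp+\E[\TV(A;[0,\zeta])]\big).
\]
Hence $\E[\TV(A;[0,\zeta])]\le o(1)mp$.

Multiply $r$ by a smooth cutoff at scale $t_0$, so that it is unchanged on $(0,t_0]$, vanishes beyond $2t_0$ and still satisfies \eqref{eq:r}. Let $Z_t:=D_{t\wedge\zeta}$ for $t\geq0$, and extend $r$, $M$ and $Z$ by zero to negative times. Define $V$ on $\R$ by
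\begin{equation}\label{eq:Z}
  Z+r*Z=M+V.
\end{equation}
Then $V=A+r*A$ on $[0,\zeta]$. For $t>\zeta$ we have $V_t'=r(t-\zeta)Z_\zeta+\int_0^\zeta r'(t-s)Z_s\dd s$. This is bounded by $C(t-\zeta)^{\beta-1}\|Z\|_\infty$ and vanishes for $t>\zeta+2t_0$. Therefore
\begin{equation}\label{eq:V}
  \E[\TV(V;\R)]\le o(1)mp.
\end{equation}

\textit{Step 2: Discrete local times.} Let $R_\phi(x,y):=\phi(y)-\phi(x)-\phi'(x)(y-x)\geq0$. For $0<|v|\le2t_0$ we set
\[
  \lambda_v(\phi):=\frac1{|v|}\E\int_\R R_\phi(Z_t,Z_{t+v})\dd t,\qquad\ell(v):=\sup_{\phi\in\mathcal T}\lambda_v(\phi).
\]
The set $\{t:Z_t\neq Z_{t+v}\}$ has measure at most $3t_0$, and it is empty with probability at least $1-p$. In particular, $|v|\ell(v)$ is bounded. Write $I(\phi):=\E[\phi(D_\zeta)]-\phi(0)$. Since $Z$ is constant near $\pm\infty$, we have $\E\int_\R(\phi(Z_{t+v})-\phi(Z_t))\dd t=vI(\phi)$. Thus
\begin{equation}\label{eq:lag}
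  \E\int_\R\phi'(Z_t)(Z_{t+v}-Z_t)\dd t=vI(\phi)-|v|\lambda_v(\phi).
\end{equation}

For $0<u\le2t_0$ let $r_u(v):=r(u-v)-r(-v)$. This function is supported in $[-2t_0,u]$, and $\int r_u\dd v=0$ and $\int vr_u(v)\dd v=u\int r\dd v$. In particular,
\begin{equation}\label{eq:increment}
  (r*Z)_{t+u}-(r*Z)_t=\int r_u(v)(Z_{t+v}-Z_t)\dd v.
\end{equation}
By \eqref{eq:r},
\begin{equation}\label{eq:ru}
  |r_u(v)|\le C\big((u-v)^{\beta-1}+|v|^{\beta-1}\big)\ \text{ for }|v|<u,\qquad|r_u(v)|\le Cu|v|^{\beta-2}\ \text{ for }v\le-u.
\end{equation}
Consequently,
\begin{equation}\label{eq:small}
  \sup_{0<u\le2t_0}\int\frac{|v|\vee u}u\,|r_u(v)|\log\frac2{|v|}\dd v\le Ct_0^\beta\log\frac1{t_0}=o(1).
\end{equation}

Take the increment of \eqref{eq:Z} over $[t,t+u]$, multiply it by $\phi'(Z_t)/u$, integrate in $t$ and take expectations. The martingale contributes nothing, and the contribution of $V$ is bounded by \eqref{eq:V}. By \eqref{eq:lag} and \eqref{eq:increment}, the left-hand side contributes
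\[
  \Big(1+\int r\dd v\Big)I(\phi)-\lambda_u(\phi)-\int\frac{|v|}ur_u(v)\lambda_v(\phi)\dd v.
\]
Since $|I(\phi)|\le mp$ and $\int|r|\dd v=o(1)$, we obtain
\begin{equation}\label{eq:key}
  |I(\phi)-\lambda_u(\phi)|\le o(1)mp+J(u),\qquad J(u):=\int\frac{|v|}u|r_u(v)|\ell(v)\dd v.
\end{equation}

\textit{Step 3: Reversing the lag.} The term $J(u)$ involves negative lags, for which the martingale property is of no use. We bound them by positive lags at the cost of a logarithm. Let $0<v\le2t_0$ and $g(z):=|z|^{-1}\1_{\{mv\le|z|\le2m\}}$, so that $\|g\|_{L^1}=2\log(2/v)$. Let $|x|,|y|\le m$, and let $[x,y]$ denote the interval between them. For $z\in[x,y]$ we have
\[
  |x-z|\le mv+\int_{[x,y]}|y-z'|\,g(z'-z)\dd z',
\]
because the integrand is at least one if $z'\in[x,z]$ and $|z'-z|\geq mv$. We integrate this against $\phi''(z)\dd z$. As $R_\phi(x,y)=\int_{[x,y]}|y-z|\phi''(z)\dd z$ and $\int\phi''\dd z\le2$, we find
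\[
  R_\phi(y,x)\le2mv\1_{\{x\neq y\}}+R_{\phi*g}(x,y).
\]
Since $\phi*g/\|g\|_{L^1}\in\mathcal T$, this gives $\ell(-v)\le6t_0mp+2\log(2/v)\ell(v)$. For either sign of $v$ we therefore have
\begin{equation}\label{eq:reverse}
  \ell(v)\le C\log\frac2{|v|}\,\big(mp+\ell(|v|)\big).
\end{equation}

\textit{Step 4: Closing the estimate.} For $\delta>0$, the number $\ell_\delta:=\sup_{0<u\le2t_0}(1\wedge\frac u\delta)\ell(u)$ is finite. Observe that
\[
  \Big(1\wedge\frac u\delta\Big)\frac{|v|}u\le\frac{|v|\vee u}u\Big(1\wedge\frac{|v|}\delta\Big).
\]
So \eqref{eq:small} and \eqref{eq:reverse} imply $(1\wedge\frac u\delta)J(u)\le o(1)(mp+\ell_\delta)$. By \eqref{eq:key}, we get $\ell_\delta\le mp+o(1)(mp+\ell_\delta)$. Hence $\ell_\delta\le2mp$ for all $\delta$, if $t_0$ is small. Taking $\delta=u$ now gives $J(u)\le o(1)mp$. For sufficiently small $t_0$ we conclude that
\[
  |I(\phi)-\lambda_u(\phi)|\le mp/2\quad\text{for all }u\in(0,2t_0]\text{ and }\phi\in\mathcal T.
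\]

\textit{Step 5: The limit $u\to0$.} Let $U:=Z-M=(\kappa'*M+A)_{\cdot\wedge\zeta}$. The $\frac{1-\beta}2$-H{\"o}lder norm of $M$ is square-integrable. Applying \eqref{eq:increment} and \eqref{eq:ru} to $M$, with a cutoff of $\kappa'$ in place of $r$, we see that the $\frac{1+\beta}2$-H{\"o}lder norm of $\kappa'*M$ is square-integrable as well. Furthermore, $A$ is continuous with square-integrable variation. Hence $u^{-1}\E\int|U_{t+u}-U_t|^2\dd t\to0$. Taylor's formula gives
\[
  |R_\phi(x,x+\xi+\eta)-\tfrac12\phi''(x)\xi^2|\le C_\phi(|\xi|^3+|\xi\eta|+\eta^2).
\]
Taking for $\xi$ and $\eta$ the increments of $M$ and $U$, we find that $\lambda_u(\phi)$ has the same limit as
\[
  \frac1{2u}\E\int\phi''(Z_t)(M_{t+u}-M_t)^2\dd t=\frac12\E\int\Big(\frac1u\int_{s-u}^s\phi''(Z_t)\dd t\Big)\dd\langle M\rangle_s.
\]
This limit is $\frac12\E\int_0^\zeta\phi''(D_s)c(s)^2a_s^2\dd s$.
\end{proof}

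\section{Pathwise uniqueness and existence of a strong solution}\label{sec:unique}

\begin{proof}[Proof of Theorem~\ref{thm:YW}]
Let $X,X'$ be two solutions driven by $B$. Fix $n\in\N$ and let $\tau$ be the first time at which $|X|\vee|X'|\geq n$. Define $D$ as in Proposition~\ref{prop:Ito} with
\[
  a_s:=\1_{\{s<\tau\}}(\sigma(s,X_s)-\sigma(s,X_s')),\qquad b_s:=\1_{\{s<\tau\}}(\mu(s,X_s)-\mu(s,X_s')).
\]
Then $D=X-X'$ up to time $\tau$. Hence $|a|\le\rho_n(|D|)$ and $|b|\le L_n|D|$ on all of $[0,T]$.

Suppose that $D=0$ on $[0,s_0]$ for some $s_0<T$, which is true for $s_0=0$. Then $a$ and $b$ vanish there. Let $s_1:=(s_0+t_0)\wedge T$. As in \cite{YW}, choose $\phi_j\in\mathcal T$ with $\phi_j\to|\cdot|$ uniformly and $\phi_j''(x)\rho_n(|x|)^2\le2/j$. Letting $j\to\infty$ in Proposition~\ref{prop:Ito} gives
\[
  m\,\P\Big(\sup_{t\le s_1}|D_t|\geq m\Big)\le\E[|D_\zeta|]\le\frac{mp}2.
\]
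Dividing by $m$ and letting $m\to0$, we get $p\le p/2$. Thus $D=0$ on $[0,s_1]$, and after finitely many steps on $[0,T]$. Letting $n\to\infty$ proves pathwise uniqueness. Lemma~\ref{lem:stability} provides the strong solution.
\end{proof}

The same formula shows that Girsanov's example persists for all these kernels.

\begin{proposition}\label{prop:Girsanov}
Suppose Assumption~\ref{ass:kernels} and let $\gamma\in(0,\frac12)$. Pathwise uniqueness fails for $x_0=0$, $\mu=0$ and $\sigma(x)=|x|^\gamma\wedge1$.
\end{proposition}

\begin{proof}
Let $X^n$ be the solution for the Lipschitz coefficient $\sigma^n:=\sigma\vee\frac1n$. Apply Proposition~\ref{prop:Ito} with $D=X^n$, $m=1$ and $[s_0,s_1]=[0,t_0]$, and call the stopping time $\zeta_n$. We obtain
\[
  \E\int_0^{\zeta_n}f(X_s^n)\sigma^n(X^n_s)^2\dd s\le C\|f\|_{L^1}
\]
for non-negative $f\in C_c^1(\R)$. By monotone convergence this extends to $f(x)=|x|^{-2\gamma}\1_{\{|x|<\eta\}}$ with $\eta<1$. Hence $\E\int_0^{\zeta_n}\1_{\{|X_s^n|<\eta\}}\dd s\le C\eta^{1-2\gamma}$. Under pathwise uniqueness, Lemma~\ref{lem:stability} would give $X^n\to0$, and the left-hand side would tend to $t_0$. This is impossible for small $\eta$.
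\end{proof}

We turn to flat convolution kernels. The function
\begin{equation}\label{eq:d}
  d(x):=\operatorname{Leb}\{t\in[0,T]:K^*(t)<\exp(-e^x)\}
\end{equation}
is non-increasing and satisfies $\mathcal L(K)=\int_0^\infty d(x)\dd x$. The role of $\mathcal L(K)$ has a deterministic precedent in Mydlarczyk's criterion~\cite{Myd} for Volterra inequalities with a power nonlinearity.

\begin{proposition}\label{prop:flat}
If $K\in\mathcal K$ and $\mathcal L(K)=\infty$, then $\Gamma(K)=(0,1]$.
\end{proposition}

\begin{proof}
Let $\mu$ be Lipschitz and $\sigma$ be $\gamma$-H{\"o}lder continuous, and let $X,X'$ be two solutions driven by $B$. Set $f(t):=\sup_{s\le t}\|X_s-X_s'\|_{L^2}$, and $f:=0$ at negative times. The function $f$ is bounded. Splitting the integrals at lag $\delta\in[0,T]$ gives
\[
  f(t)\le C\big(K^*(\delta)+f(t-\delta)^\gamma\big).
\]
Let $x_j:=j\log(2/\gamma)$ and $y_j:=\exp(-e^{x_j})$. Then $y_{j+1}^\gamma=y_j^2$, $K^*(d(x_j))\le y_j$ and $\sum_jd(x_j)=\infty$. For large $j$, the inequality $f(t)\geq y_j$ implies $f(t-d(x_{j+1}))\geq y_{j+1}$, since otherwise $y_j\le2Cy_j^2$. If $f(T)>0$, iteration shows that $f$ is positive at a negative time, a contradiction.
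\end{proof}

\section{Non-existence of a strong solution}\label{sec:nostrong}

Let $K=K_\sigma$ satisfy Assumption~\ref{ass:degenerate} and let $\mu=0$. The indices $k,n,N$ are always taken sufficiently large. We set
\[
  K_k:=K(t_k,t_{k-1}),\quad q_k:=\prod_{j\le k}\epsilon_j^2,\quad\tau_k:=\epsilon_k^{5/\beta},\quad a_k:=\frac{q_k}{\sqrt{\tau_k}},\quad h_k:=\frac{K_{k+1}q_{k+1}}{(k+1)^2}.
\]
Since $\log\epsilon_{k+1}/\log\epsilon_k\to1$, we have $\log\epsilon_k=o(\log q_k)$. Therefore, as $k\to\infty$,
\begin{equation}\label{eq:orders}
  a_k=q_k^{1+o(1)},\qquad|h_k|=q_k^{1+o(1)},\qquad\tau_k=q_k^{o(1)},\qquad k=q_k^{o(1)}.
\end{equation}

The coefficient will be constant except during short pulses. The $k$-th pulse has length $\tau_k$, amplitude $a_k$ and spatial period $2\pi|h_k|$. It gives the solution a kick of size $q_k$, which depends on the phase $X/h_k$. As the kernel is small on the diagonal, the kick is not felt during the pulse itself. By the time of the next pulse, which has index $k-1$, it has moved the new phase by about $k^2$. In this way a phase difference is passed from arbitrarily small scales to a fixed one.

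We formulate this as a criterion covering both theorems. Fix a non-zero $\chi\in C_c^\infty((0,1))$ with $0\le\chi\le1$. Suppose we are given a bounded coefficient $\sigma\geq0$, a number $\sigma_0\in\{0,1\}$, real numbers $\omega_k$, and stopping times $S_k\le T/2$ of the Brownian filtration. Put
\[
  G_t:=x_0(t)+\sigma_0\int_0^tK(s,t)\dd B_s,\qquad\Phi_k(s):=\frac{G_s}{h_k}+\omega_ks,
\]
and $I_k:=[S_k,S_k+\tau_k]$, $\chi_k(s):=\chi((s-S_k)/\tau_k)$. We consider the perturbed equations
\begin{equation}\label{eq:perturbed}
  X_t=x_0(t)+\int_0^tK(s,t)\sigma(s,X_s)\big(\mathrm dB_s+c_N\1_{I_N}(s)\dd s\big),\qquad c_N:=\frac{N^{-2}q_N}{\tau_N(\sigma_0+a_N\|\chi\|_{L^1})},
\end{equation}
where $N=\infty$ stands for the unperturbed equation. Note that
\begin{equation}\label{eq:cN}
  c_N^2\tau_N\le CN^{-4}\qquad\text{and}\qquad\sigma_0c_N\tau_N\le q_N.
\end{equation}
A solution of \eqref{eq:perturbed} can be written as $X=G+Y$ with
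\begin{equation}\label{eq:YM}
  Y_t=\int_0^tK(s,t)\dd M_s,\qquad M_t:=\int_0^t(\sigma(s,X_s)-\sigma_0)\dd B_s+c_N\int_0^t\1_{I_N}(s)\sigma(s,X_s)\dd s.
\end{equation}
The kernel $K$ is continuous and $K(\cdot,t)$ has uniformly bounded variation. So integration by parts defines the first integral pathwise and continuously in $t$. It also gives, for $u\le s'\le v\le t$,
\begin{equation}\label{eq:Stieltjes}
  \Big|\int_u^vK(s,t)\dd M_s-K(s',t)(M_v-M_u)\Big|\le C(v-u)^\beta\sup_{s\in[u,v]}|M_s-M_u|.
\end{equation}

Let $\Omega_n(X)$ be the event that $S_k\to0$ and that the following conditions hold for all $k\geq n$:
\begin{enumerate}
\item[(a)] $S_{k+1}+\tau_{k+1}<S_k$, and every $t\in I_k$ satisfies
\[
  |K(t,t)|\le\epsilon_k^{9/2}\quad\text{and}\quad|K(S_{k+1},t)-K_{k+1}|\le k^{-10}|K_{k+1}|.
\]
\item[(b)] $\big|\int_{I_k}\chi_k(s)^2e^{2\ii\Phi_k(s)}\dd s\big|\le k^{-10}\tau_k$.
\item[(c)] $\sigma(s,X_s)=\sigma_0$ for $s$ between $I_{k+1}$ and $I_k$, and every $s\in I_k$ satisfies
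\[
  \big|\sigma(s,X_s)-\sigma_0-a_k\chi_k(s)\big(2+\sin(X_s/h_k+\omega_ks)\big)\big|\le k^{-10}a_k.
\]
\end{enumerate}

\begin{proposition}\label{prop:criterion}
Suppose that, for all large $n$ and all $n<N\le\infty$, every solution $X$ of \eqref{eq:perturbed} satisfies $\P(\Omega_n(X))\geq\frac9{10}$. Then \eqref{eq:SVE} has no strong solution.
\end{proposition}

\begin{proof}
\textit{Step 1: Shifting the noise.} Suppose that $X=F(B)$ is a strong solution, where $F$ is a Borel map on $C([0,T])$. Let $B':=B+c_N\int_0^\cdot\1_{I_N}\dd s$ and $X':=F(B')$. By Girsanov's theorem, $B'$ is a Brownian motion under an equivalent measure, so $X'$ solves \eqref{eq:perturbed}. Since $X$ is adapted to $B$, and $B'=B$ on $[0,S_N]$, we also have $X'=X$ on $[0,S_N]$.

By \eqref{eq:cN}, as $N\to\infty$, the law of $B'$ converges to the Wiener measure in total variation, and $\|B'-B\|_\infty\to0$. By Lusin's theorem, $F$ is uniformly continuous on compact sets of Wiener measure arbitrarily close to one. Hence
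\begin{equation}\label{eq:close}
  \|X'-X\|_\infty\to0\quad\text{in probability as }N\to\infty.
\end{equation}
We shall contradict this. Below, constants do not depend on $k$, $n$ or $N>n+1$.

\textit{Step 2: The phases.} Define $Y,M$ and $Y',M'$ by \eqref{eq:YM}. On $\Omega_n(X')$, condition (c) and the choice of $c_N$ show that the drift of $M'$, which is non-decreasing, has total mass $\nu N^{-2}q_N$ with $\nu\in[\frac12,4]$. Let $E$ be the part of $\Omega_n(X)\cap\Omega_n(X')$ on which
\[
  |M_t-M_{S_k}|\vee|M'_t-M'_{S_k}|\le kq_k\quad\text{for all }t\in I_k\text{ and }k\geq n.
\]
Under (c), the quadratic variations over $I_k$ are at most $16q_k^2$. So \eqref{eq:Doob} gives $\P(E)\geq\frac45-\frac Cn$.

Define the $\mathcal F_{S_k}$-measurable random variable
\[
  \theta_k:=\frac{(k+1)^2}{q_{k+1}}\big(M_{S_{k+1}+\tau_{k+1}}-M_{S_{k+1}}\big)\1_{\{S_{k+1}+\tau_{k+1}\le S_k\}},
\]
and define $\theta'_k$ from $M'$ in the same way. On $E$, the process $M$ is constant between the pulses. For $t\in I_k$ and $k\geq n$ we apply \eqref{eq:Stieltjes} on $[0,S_{k+1}]$, on $I_{k+1}$ and on $[S_k,t]$. Using (a), we get
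\[
  |Y_t-h_k\theta_k|\le Ck\Big(q_{k+2}+q_{k+1}\big(\epsilon_{k+1}^5+k^{-10}|K_{k+1}|\big)+q_k\epsilon_k^{9/2}\Big)\le Ck^{-9}|K_{k+1}|q_{k+1}.
\]
The last step uses $\epsilon_{k+1}\le|K_{k+1}|$, $\epsilon_k\le k^{-10}$ and $\epsilon_k^{7/2}\le\epsilon_{k+1}^3$. The same argument applies to $Y'$. Hence, on $E$,
\begin{equation}\label{eq:phase}
  |Y_t/h_k-\theta_k|+|Y'_t/h_k-\theta'_k|\le Ck^{-7},\quad t\in I_k,\ k\geq n.
\end{equation}

\textit{Step 3: The recursion.} For $n\le k\le N$ let
\[
  z_k:=e^{\ii\theta'_k}-e^{\ii\theta_k},\qquad\xi_k:=\tau_k^{-1/2}\int_{I_k}\chi_k(s)\Im\big(z_ke^{\ii\Phi_k(s)}\big)\dd B_s,\qquad v_k:=\tfrac12|z_k|^2\|\chi\|_{L^2}^2.
\]
By (c) and \eqref{eq:phase}, for $n<k\le N$ we have on $E$
\[
  \theta'_{k-1}-\theta_{k-1}=k^2\xi_k+\nu\1_{\{k=N\}}+\eta_k,
\]
where $\eta_k$ is a stochastic integral whose quadratic variation is at most $Ck^{-10}$ on $E$.

By the Dambis--Dubins--Schwarz theorem, $\xi_k=W_{Q_k}$, where $Q_k$ is the quadratic variation of the integral defining $\xi_k$. Here $W$ is a Brownian motion independent of $\mathcal F_{S_k}$, possibly on an extended space. The identity $2(\Im z)^2=|z|^2-\Re z^2$ and (b) give $|Q_k-v_k|\le2k^{-10}$ on $E$. Since $v_k$ is $\mathcal F_{S_k}$-measurable, \eqref{eq:Doob} shows that, on $E$ and outside an event of probability $Ck^{-2}$,
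\begin{equation}\label{eq:recursion}
  \big|\theta'_{k-1}-\theta_{k-1}-k^2W_{v_k}-\nu\1_{\{k=N\}}\big|\le2k^{-2}.
\end{equation}

For $k=N$ we have $z_N=0$, so \eqref{eq:recursion} implies $|z_{N-1}|\geq\frac14$. Now let $n<k<N$. On $\{|z_k|\geq k^{-2}\}$, the variable $k^2W_{v_k}$ is Gaussian given $\mathcal F_{S_k}$, with variance at least $\frac12\|\chi\|_{L^2}^2$. Its conditional law modulo $2\pi$ thus has a density bounded by $C$. With \eqref{eq:recursion} we obtain
\[
  \P\big(E,\ |z_k|\geq k^{-2},\ |z_{k-1}|<(k-1)^{-2}\big)\le Ck^{-2}.
\]
Summing over $k$ gives $\P(E,\,|z_n|\geq n^{-2})\geq\frac45-\frac Cn$. Fix a large $n$. Since $|z_n|\le|\theta_n'-\theta_n|$, \eqref{eq:phase} yields
\[
  \P\big(|X'_{S_n}-X_{S_n}|\geq\tfrac12n^{-2}|h_n|\big)\geq\tfrac12\quad\text{for all }N>n+1.
\]
This contradicts \eqref{eq:close}.
\end{proof}

By Lemma~\ref{lem:stability}, pathwise uniqueness fails whenever there is no strong solution. It thus remains to construct coefficients that satisfy the criterion.

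\begin{proof}[Proof of Theorem~\ref{thm:nostrong}]
Let $\sigma_0:=1$ and $S_k:=t_k$. Bessel's inequality on $I_k$ gives
\[
  \sum_{j\geq1}\E\bigg[\Big|\int_{I_k}\chi_k(s)^2e^{2\ii G_s/h_k}e^{2\pi\ii js/\tau_k}\dd s\Big|^2\bigg]\le\tau_k^2.
\]
So for some $j\le k^{22}$ the summand is at most $k^{-22}\tau_k^2$. With $\omega_k:=\pi j/\tau_k$, condition (b) fails at the index $k$ with probability at most $k^{-2}$. For a large $k_0$ we define
\[
  \sigma(t,x):=1+\sum_{k\geq k_0}a_k\chi_k(t)\big(2+\sin(x/h_k+\omega_kt)\big).
\]

The H{\"o}lder continuity of $K$ gives $\epsilon_k-\epsilon_k^5\le C(t_{k-1}-t_k)^\beta$, and hence $t_k+\tau_k<t_{k-1}$. It also gives $|K(t,t)|+|K(t_{k+1},t)-K_{k+1}|\le C\epsilon_k^5$ for $t\in I_k$. So (a) holds. The intervals $I_k$ are disjoint, so (c) holds for every process, and Proposition~\ref{prop:criterion} applies.

Finally, $1\le\sigma\le2$. For $t\in I_k$, the derivative $\partial_t\sigma$ is bounded by $Ca_kk^{22}/\tau_k$, and the $\gamma$-H{\"o}lder constant of $\sigma(t,\cdot)$ by $2a_k|h_k|^{-\gamma}$. For $\gamma<1$ both bounds tend to zero by \eqref{eq:orders}.
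\end{proof}

For a time-independent coefficient, the solution itself serves as the clock that triggers the pulses.

\begin{proof}[Proof of Theorem~\ref{thm:autonomous}]
Let $\alpha:=H-\frac12$, $\beta:=\alpha\wedge\frac12$, $t_k:=2^{-k}$, $\epsilon_k:=2^{-\alpha k}$ and $\omega_k:=0$. Then $\tau_k\le t_k^5$ is a fixed power of $t_k$, while $q_k$, $a_k$ and $h_k$ are of size $2^{-\alpha k^2+O(k)}$.

In case (i) let $\sigma_0:=0$ and $g(t):=t^{\alpha+1}/(\alpha+1)$. In case (ii) let $\sigma_0:=1$ and $g(t):=t$. Both equations are of the form \eqref{eq:SVE} with $x_0=g$ and $\mu=0$. We extend $g$ to an odd function and define, for a large $k_0$,
\[
  \sigma(x):=\sigma_0+\sum_{k\geq k_0}a_k\,\chi\Big(\frac{g^{-1}(x)-t_k}{\tau_k}\Big)\big(2+\sin(x/h_k)\big).
\]
The summands are smooth and have disjoint supports, which accumulate only at $0$. Their $\gamma$-H{\"o}lder norms are at most $q_k^{1-\gamma+o(1)}$. So $\sigma$ has the asserted bounds and regularity. Moreover, $|\sigma(x)-\sigma_0|\le C_j|x|^j$ for every $j\in\N$.

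Let $\Theta:=g^{-1}(G)$ and $S_k:=\inf\{t:\Theta_t=t_k\}\wedge\frac T2$. In case (i), $\Theta_t=t$. In case (ii) we have $\alpha>\frac12$, so $\Theta$ has the H{\"o}lder continuous derivative $1+\alpha\int_0^t(t-s)^{\alpha-1}\dd B_s$. In both cases there is $\delta\in(0,1)$ such that the events
\[
  A_n:=\{|\Theta'_t-1|\le t^\delta\text{ for all }t\le2t_n\}
\]
satisfy $\P(A_n)\to1$. On $A_n$ we have, for $k\geq n$ and $s\in I_k$,
\begin{equation}\label{eq:clock}
  S_k=t_k\big(1+O(2^{-\delta k})\big),\qquad\Theta_s-t_k=(s-S_k)\big(1+O(2^{-\delta k})\big).
\end{equation}
This implies (a). The substitution $y=\Theta_s$ turns the integral in (b) into
\[
  \int\chi\Big(\frac{y-t_k}{\tau_k}\Big)^2e^{2\ii g(y)/h_k}\dd y+O(2^{-\delta k}\tau_k).
\]
One integration by parts bounds the last integral by $2^{Ck}h_k$. So (b) holds on $A_n$ as well.

To verify (c), let $X$ solve \eqref{eq:perturbed} with $n<N\le\infty$. As $\sigma$ is bounded, \eqref{eq:cN} gives $\|X_t\|_{L^q}\le C_q\sqrt t$ for all $q$, uniformly in $N$. Hence $V_t:=\int_0^t(\sigma(X_s)-\sigma_0)^2\dd s$ satisfies $\E[V_t]\le C_jt^j$ for every $j$. By \eqref{eq:cN}, the drift of $M$ up to time $t$ is at most $CV_t^{1/2}+q_N\1_{\{t\geq S_N\}}$. On $A_n$ the last term is at most $C_jt^j$. Also $|Y_t|\le C\sup_{s\le t}|M_s|$ by \eqref{eq:Stieltjes}. We apply Doob's and Markov's inequalities at the times $2t_k$, $k\geq n$. For every $j$, we obtain
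\[
  \P\big(A_n\cap\{|Y_s|>s^j\text{ for some }s\le2t_n\}\big)\le C_j2^{-n}.
\]
The function $g^{-1}$ is H{\"o}lder continuous. So we can fix $j$ such that, on $A_n$ and outside this exceptional event,
\[
  |g^{-1}(X_s)-\Theta_s|\le2^{-k}\tau_{k+1}\quad\text{for all }s\le2t_k\text{ and }k\geq n.
\]
Together with \eqref{eq:clock} this gives (c), since $\Theta$ is increasing on $[0,2t_n]$ and $\chi$ is Lipschitz continuous with compact support in $(0,1)$. Thus Proposition~\ref{prop:criterion} applies.
\end{proof}

\begin{lemma}\label{lem:loglog}
If $K\in\mathcal K$, $K(0)=0$ and $\mathcal L(K)<\infty$, then $K(t-s)$ satisfies Assumption~\ref{ass:degenerate}.
\end{lemma}

\begin{proof}
The regularity conditions follow from $\int_u^v|K'|\dd s\le C(v-u)^\beta$. The function $d$ in \eqref{eq:d} is positive and integrable, and $|K(d(x))|\geq\exp(-e^x)$ for large $x$. Choose integers $1\le n_j\le j$ with $n_j\to\infty$ and $\sum_jn_jd(j)<\infty$. Let $x_1<x_2<\cdots$ enumerate the points $j+l/n_j$ with $j\geq1$ and $0\le l<n_j$. Then $x_{k+1}-x_k\to0$, $x_k\geq\sqrt k$ and $\sum_kd(x_k)<\infty$. So $\epsilon_k:=\exp(-e^{x_k})$ and $t_k:=\sum_{l>k}d(x_l)$ have the required properties for large $k$.
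\end{proof}

\section{Non-uniqueness for a H{\"o}lder continuous kernel}\label{sec:rough}

Here the mechanism is different. Through the oscillations of the kernel, past noise produces a forcing of small amplitude but large total variation. A steep diffusion coefficient makes the martingale part of the solution follow this forcing. By the upcrossing inequality, a martingale cannot do so without becoming large.

\begin{proof}[Proof of Theorem~\ref{thm:rough}]
\textit{Step 1: Construction.} For $k\geq k_0$, with $k_0$ large, let
\[
  d_k:=8^{-k},\qquad p_k:=2^{-k^2},\qquad c_k:=2^{k^{7/4}}p_k,\qquad m_k:=2^{-k^{5/2}},\qquad n_k:=\frac{d_k}{4p_k}.
\]
Choose $\vartheta\in C_c^\infty((\frac12,2))$ with $0\le\vartheta\le1$ and $\vartheta=1$ on $[\frac34,\frac32]$, and set
\[
  K(t):=1+\sum_{k\geq k_0}c_k\,\vartheta(t/d_k)\sin(2\pi t/p_{k+1}),\quad t\in\R.
\]
The summands have disjoint supports. The kernel is $\gamma$-H{\"o}lder continuous for every $\gamma<1$, because $\sum_kc_kp_{k+1}^{-\gamma}<\infty$. For $0\le j<n_k$ let
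\[
  s_{k,j}:=d_k+jp_k+\tfrac14p_{k+1}\1_{\{j\text{ odd}\}},\qquad J_{k,j}:=[s_{k,j},s_{k,j}+p_k^{13}],\qquad J_k:=\bigcup_jJ_{k,j}\subset[d_k,\tfrac54d_k].
\]
We define
\[
  \sigma(t,x):=p_k^{-8}\min\{|x|,(m_k-|x|)^+\}\quad\text{for }t\in J_k,
\]
and $\sigma:=0$ at all other times. Since $p_k^{-8}m_k^{1-\gamma}\to0$ for every $\gamma<1$, the coefficient $\sigma$ is bounded and has the asserted regularity.

For $N\geq k_0$ let $X=X^N$ be the solution with initial condition $m_{N+1}K$ and with the Lipschitz coefficient $\sigma\1_{\{t\geq d_N\}}$. That is,
\[
  X_t=m_{N+1}K(t)+\int_0^tK(t-s)\dd M_s,\qquad M_t:=m_{N+1}+\int_0^t\1_{\{s\geq d_N\}}\sigma(s,X_s)\dd B_s.
\]
Let $A_k$ be the event that
\[
  \tfrac12m_l\le|M_{d_{l-1}}|\le2m_l\quad\text{and}\quad\langle M\rangle_{d_{l-1}}\le l^2m_l^2\qquad\text{for }k\le l\le N+1.
\]
Then $A_{N+1}$ is certain. We claim that, for large $k\le N$ and with $C$ independent of $N$,
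\begin{equation}\label{eq:claim}
  \P(A_{k+1}\setminus A_k)\le Ck^{-2}.
\end{equation}
Granting this, there is $n$ with $\P(|M_{d_{n-1}}|\geq\frac12m_n)\geq\frac12$ for all $N\geq n$. If zero were the only solution of the equation in the theorem, Lemma~\ref{lem:stability} would give $X^N\to0$. Then $M_{d_{n-1}}\to0$ in probability, a contradiction. It remains to prove \eqref{eq:claim}.

\textit{Step 2: The forcing.} Let $h:=\frac14c_km_{k+1}$. Since $m_k/m_{k+1}=2^{O(k^{3/2})}$, we have
\begin{equation}\label{eq:h}
  p_km_k\le h\le2^{-k}m_k\qquad\text{and}\qquad n_kh\geq2^km_k.
\end{equation}
The martingale $M$ is constant on $[\frac54d_{k+1},d_k]$. If $t\in J_k$ and $s\le\frac54d_{k+1}$, then $\vartheta((t-s)/d_k)=1$. Hence, for $t\in J_k$,
\[
  X_t=M_t+c_k\Im\big(e^{2\pi\ii t/p_{k+1}}Z\big)+R_t,
\]
where
\[
  Z:=m_{N+1}+\int_0^{d_k}e^{-2\pi\ii s/p_{k+1}}\dd M_s,\qquad R_t:=\int_{d_k}^t(K(t-s)-1)\dd M_s.
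\]

Every point of $J_{k+1}$ is within $p_{k+2}$ of $p_{k+1}\Z$. So on $A_{k+1}$, the real and imaginary parts of $Z-M_{d_k}$ are stochastic integrals with quadratic variation at most
\[
  4\langle M\rangle_{d_{k+1}}+C(p_{k+2}/p_{k+1})^2\langle M\rangle_{d_k}\le Ck^24^{-k}m_{k+1}^2.
\]
By \eqref{eq:Doob}, the event $A:=A_{k+1}\cap\{|Z-M_{d_k}|\le\frac18m_{k+1}\}\in\mathcal F_{d_k}$ satisfies $\P(A_{k+1}\setminus A)\le Ck^{-2}$. The numbers $f_j:=c_k\Im(e^{2\pi\ii s_{k,j}/p_{k+1}}Z)$ equal $c_k\Im Z$ for even $j$ and $c_k\Re Z$ for odd $j$. Hence
\[
  |f_j|\le9h\qquad\text{and}\qquad|f_0-f_1|\geq h\qquad\text{on }A.
\]

Next we bound $R$. For $j'<j$, the difference $s_{k,j}-s_{k,j'}$ lies in $[0,\frac14d_k]\cap p_{k+2}\Z$, where $K=1$. Moreover, $K-1$ is $\frac12$-H{\"o}lder continuous on $\R$ and vanishes at negative times. The quadratic variation of $M$ over $J_k$ is at most $p_k^{-4}m_k^2$. For $t,t'\in J_{k,j}$, the BDG inequality therefore gives
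\[
  \|R_{s_{k,j}}\|_{L^4}\le Cp_k^{13/2}p_k^{-2}m_k,\qquad\|R_t-R_{t'}\|_{L^4}\le C|t-t'|^{1/2}p_k^{-2}m_k.
\]
Kolmogorov's criterion on each $J_{k,j}$ yields $\E[\sup_{J_k}|R|]\le Cn_kp_k^{9/2}m_k\le Cp_k^2h$. Let $\zeta$ be the first time $t$ such that $t\in J_{k,j}$ for some $j$ and $|X_t-M_t-f_j|\geq h/20$. The factor $e^{2\pi\ii t/p_{k+1}}$ varies by at most $Cp_k^{13}/p_{k+1}$ on $J_{k,j}$. It follows that $\P(A,\,\zeta<\infty)\le Ck^{-2}$.

\textit{Step 3: Growth of the martingale.} We work on $A$, conditionally on $\mathcal F_{d_k}$, and consider $M$ on $[d_k,d_{k-1}]$, stopped at $\zeta$. Before $\zeta$ we have $|X-M|\le10h$ on $J_k$. So $M$ does not move while $|M|>m_k+10h$, and the stopped martingale is bounded by $m_k+10h$. By \eqref{eq:h}, each of the following statements holds outside an event of probability $Ck^{-2}$:
\begin{enumerate}
\item[(1)] Its quadratic variation is at most $\frac12k^2m_k^2$. This is Markov's inequality.
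\item[(2)] It crosses the interval of length $h/2$ centred at $-(f_0+f_1)/2$ fewer than $n_k-1$ times. Indeed, by Doob's upcrossing inequality the expected number of crossings is at most $Cm_k/h$.
\item[(3)] If its absolute value reaches $m_k-11h$, then it stays above $m_k/2$ afterwards. Indeed, by optional stopping a return has probability at most $Ch/m_k$.
\end{enumerate}

Suppose that $\zeta=\infty$, that (1)--(3) hold, and that $|M|<m_k-11h$ throughout. Then $|X|\le m_k-h$ on $J_k$. If $|M+f_j|\geq h/4$ on the whole of some $J_{k,j}$, then $|X|\geq h/5$ there. The quadratic variation over this interval would then be at least
\[
  p_k^{-16}p_k^{13}h^2/25\geq p_k^{-1}m_k^2/25,
\]
which (1) excludes. So $M$ comes within $h/4$ of $-f_j$ during every $J_{k,j}$. This contradicts (2).

Consequently, if $\zeta=\infty$ and (1)--(3) hold, then $|M|$ reaches $m_k-11h$. By (3) we have $\frac12m_k\le|M_{d_{k-1}}|\le2m_k$, and by (1) we have $\langle M\rangle_{d_{k-1}}\le(k+1)^2m_{k+1}^2+\frac12k^2m_k^2\le k^2m_k^2$. Thus $A_k$ occurs, which proves \eqref{eq:claim}.
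\end{proof}

\begin{thebibliography}{GLMNS17}

\bibitem[AJEE19]{AE}
E.~Abi~Jaber and O.~El~Euch, \emph{Multifactor approximation of rough volatility models}, SIAM J. Financial Math. \textbf{10} (2019), 309--349.

\bibitem[AS24]{AS}
A.~Alfonsi and G.~Szulda, \emph{On non-negative solutions of stochastic Volterra equations with jumps and non-Lipschitz coefficients}, arXiv preprint (2024).

\bibitem[Bar82]{Bar}
M.~T. Barlow, \emph{One-dimensional stochastic differential equations with no strong solution}, J. London Math. Soc. (2) \textbf{26} (1982), 335--347.

\bibitem[Bas09]{Bas}
A.~Basse, \emph{Spectral representation of Gaussian semimartingales}, J. Theoret. Probab. \textbf{22} (2009), 811--826.

\bibitem[BM80]{BM}
M.~A. Berger and V.~J. Mizel, \emph{Volterra equations with It\^o integrals. I}, J. Integral Equations \textbf{2} (1980), 187--245.

\bibitem[Gir62]{Gir}
I.~V. Girsanov, \emph{An example of non-uniqueness of the solution of the stochastic equation of K.~It\^o}, Theory Probab. Appl. \textbf{7} (1962), 325--331.

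\bibitem[GK96]{GK}
I.~Gy{\"o}ngy and N.~Krylov, \emph{Existence of strong solutions for It\^o's stochastic equations via approximations}, Probab. Theory Related Fields \textbf{105} (1996), 143--158.

\bibitem[GLMNS17]{GLMNS}
A.~Gomez, J.~J. Lee, C.~Mueller, E.~Neuman, and M.~Salins, \emph{On uniqueness and blowup properties for a class of second order SDEs}, Electron. J. Probab. \textbf{22} (2017), arXiv:1702.07419.

\bibitem[Hub26a]{Hub1}
F.~Huber, \emph{Pathwise non-uniqueness of the rough CIR and the rough Heston model}, arXiv:2612.01310 (2026).

\bibitem[Hub26b]{Hub2}
F.~Huber, \emph{When does pathwise uniqueness fail for stochastic Volterra equations? A kernel criterion and the Mytnik--Salisbury threshold}, arXiv:2612.11270 (2026).

\bibitem[MS15]{MS}
L.~Mytnik and T.~S. Salisbury, \emph{Uniqueness for Volterra-type stochastic integral equations}, arXiv:1502.05513 (2015).

\bibitem[Myd01]{Myd}
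W.~Mydlarczyk, \emph{A Volterra inequality with the power type nonlinear kernel}, J. Inequal. Appl. \textbf{6} (2001), 625--631.

\bibitem[Neu26]{Neu}
E.~Neuman, \emph{Pathwise nonuniqueness in the rough Heston model}, arXiv:2612.02277 (2026).

\bibitem[PS23a]{PS23}
D.~J. Pr{\"o}mel and D.~Scheffels, \emph{Stochastic Volterra equations with H{\"o}lder diffusion coefficients}, Stochastic Process. Appl. \textbf{161} (2023), 291--315, arXiv:2204.02648.

\bibitem[PS23b]{PSweak}
D.~J. Pr{\"o}mel and D.~Scheffels, \emph{On the existence of weak solutions to stochastic Volterra equations}, Electron. Commun. Probab. \textbf{28} (2023), arXiv:2207.01367.

\bibitem[PS25]{PS25}
D.~J. Pr{\"o}mel and D.~Scheffels, \emph{Pathwise uniqueness for singular stochastic Volterra equations with H{\"o}lder coefficients}, Stoch. Partial Differ. Equ. Anal. Comput. \textbf{13} (2025), arXiv:2212.08029.

\bibitem[RV93]{RV}
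F.~Russo and P.~Vallois, \emph{Forward, backward and symmetric stochastic integration}, Probab. Theory Related Fields \textbf{97} (1993), 403--421.

\bibitem[Tsi75]{Tsi}
B.~S. Tsirelson, \emph{An example of a stochastic differential equation having no strong solution}, Theory Probab. Appl. \textbf{20} (1975), 416--418.

\bibitem[Ver12]{Ver}
M.~Veraar, \emph{The stochastic Fubini theorem revisited}, Stochastics \textbf{84} (2012), 543--551.

\bibitem[XZ26]{XZ}
J.~Xiong and J.~Zheng, \emph{Pathwise nonuniqueness for fractional Volterra equations in the subcritical regime}, arXiv:2612.05782 (2026).

\bibitem[YW71]{YW}
T.~Yamada and S.~Watanabe, \emph{On the uniqueness of solutions of stochastic differential equations}, J. Math. Kyoto Univ. \textbf{11} (1971), 155--167.

\end{thebibliography}

\end{document}
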